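\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Poly}{\mathrm{Poly}}

\title[Split systems are strongly Abramov]{A short proof that split
$\bigoplus_{p\in\cP}\F_p$-systems are strongly Abramov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\bigoplus_{p\in\cP}\F_p$, where $\cP$ is any countable multiset of primes.
A theorem of Shalom says that on an ergodic $G$-system of finite order which splits
into a toral and a totally disconnected part, every cocycle of finite type is
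cohomologous to a phase polynomial of bounded degree. We give a short proof from the
basic properties of the Host--Kra measures and factors. The same argument yields the
general bound and the sharp degree in high characteristic. We also recover Shalom's
criterion for the strong Abramov property.
\end{abstract}
\maketitle

\section{Introduction}
The universal characteristic factors of ergodic $\Z$-systems were described by Host
and Kra \cite{HK} and by Ziegler \cite{Z} in terms of nilsystems. For
$\F_p^\omega$-systems, Bergelson, Tao and Ziegler \cite{BTZ} showed that they are
generated by phase polynomials. Shalom \cite{Sh,Sh2} extended this to
$G=\bigoplus_{p\in\cP}\F_p$, under a splitting condition which cannot be dropped
when $\cP$ is unbounded. Our purpose is to give a simpler proof of Shalom's theorem.
The letter $G$ always denotes this group, and $G_p$ denotes its $p$-torsion subgroup.

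The subject has since been developed by Candela, Gonz\'alez-S\'anchez and Szegedy
\cite{CGS1,CGS2} using nilspaces, and by Jamneshan, Shalom and Tao \cite{JST1,JST2}.
Their structure theorems assume bounded exponent or pass to an extension of the
system. The only earlier proof of Shalom's theorem that we know is that of
\cite{Sh,Sh2}, which rests on a large part of \cite{BTZ}. The only results on
characteristic factors used in our proof are Propositions \ref{basic} and
\ref{tower}. They are proved in \cite{HK} for $\Z$-actions and hold for all countable
abelian groups; see \cite[Appendix A]{BTZ} and \cite[Appendix A]{JST2}.

\subsection{Universal characteristic factors}
A \emph{$G$-system} is a standard probability space $(X,\mu)$ with a measure
preserving action $(T_g)_{g\in G}$. An \emph{automorphism} is an invertible measure
preserving map which commutes with the action. We identify factors with invariant
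$\sigma$-algebras, and functions on a factor with their pullbacks. Identities hold
almost everywhere, and compact groups are metrizable.

Put $X^{[0]}=X$, and let $X^{[n+1]}$ be the relatively independent square of
$X^{[n]}$ over its invariant $\sigma$-algebra. Thus $X^{[n]}$ is the space of points
$(x_\omega)_{\omega\in\{0,1\}^n}$, with a measure $\mu^{[n]}$ and the diagonal action.
The factor $Z_{<n}(X)$ is defined by the property that a bounded real function $f$
has $E(f|Z_{<n}(X))=0$ exactly when $\int\prod_\omega f(x_\omega)\,d\mu^{[n]}=0$.
The system has \emph{order $<k$} if $X=Z_{<k}(X)$.

\begin{prop}[Basic properties; {\cite[Sections 3 and 4]{HK}}]\label{basic}\
\begin{enumerate}[(i)]
\item The measure $\mu^{[n]}$ is invariant under the symmetries of $\{0,1\}^n$.
\item If $X$ is ergodic, the $f_\omega$ are bounded and $E(f_\omega|Z_{<n}(X))=0$ for
some $\omega$, then $\int\prod_\omega f_\omega(x_\omega)\,d\mu^{[n]}=0$.
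\item If $Y$ is a factor of an ergodic system $X$, then $Z_{<n}(Y)=Y\cap Z_{<n}(X)$.
\end{enumerate}
\end{prop}

\subsection{Cocycles, type and phase polynomials}
We write the circle additively as $\T=\mathbb R/\Z$, and put
$e(\theta)=e^{2\pi i\theta}$. Let $\M(X)$ be the group of measurable maps $X\to\T$,
which is Polish under convergence in measure. Write $\Delta_SF=F\circ S-F$ and
$\Delta_g=\Delta_{T_g}$. The group $\Poly_{<d}(X)$ of \emph{(phase) polynomials of
degree $<d$} consists of the $P\in\M(X)$ with $\Delta_{g_1}\cdots\Delta_{g_d}P=0$ for
all $g_1,\dots,g_d\in G$. It is trivial for $d\le0$. For
$\alpha\subseteq\{0,1\}^n$ put
\[
d^\alpha F(x)=\sum_{\omega\in\alpha}(-1)^{\omega_1+\dots+\omega_n}F(x_\omega),
\]
and write $d^{[n]}F$ when $\alpha$ is the whole cube.

A \emph{cocycle} into a compact abelian group $U$ is a family of measurable maps
$\rho_g:X\to U$ with $\rho_{g+g'}=\rho_g+\rho_{g'}\circ T_g$. It defines the extension
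$X\times_\rho U$, with action $(x,u)\mapsto(T_gx,u+\rho_g(x))$. Each $t\in U$ acts on
the extension by the automorphism $(x,u)\mapsto(x,u+t)$. The cocycles
$(\Delta_gF)_{g\in G}$ are the \emph{coboundaries}, and two cocycles are
\emph{cohomologous} if their difference is a coboundary. We say that $\rho$ has
\emph{type $<m$} if $(d^{[m]}\rho_g)_{g\in G}$ is a coboundary on $X^{[m]}$.

\subsection{Main results}
\begin{prop}[The Host--Kra tower; {\cite[Proposition 6.3]{HK}}]\label{tower}
Let $X$ be ergodic. Then $Z_{<1}(X)$ is a point, and for $j\ge1$ we have
$Z_{<j+1}(X)=Z_{<j}(X)\times_{\sigma_j}U_j$, where $U_j$ is a compact abelian group
and $\sigma_j$ has type $<j$.
\end{prop}

\begin{defn}[Split systems; \cite{Sh}]
An ergodic system of order $<k$ \emph{splits} if its tower can be written so that, for
each $j<k$, we have $U_j=C_j\times D_j$ with $C_j$ a torus (of dimension
$0,1,\dots,\infty$) and $D_j$ totally disconnected, and the $D_j$-component of
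$\sigma_j$ does not depend on the coordinates in $C_1,\dots,C_{j-1}$. The system is
\emph{totally disconnected} if all the $C_j$ are trivial.
\end{defn}

The following statement contains Theorems 1.25 and 1.26 of \cite{Sh}.

\begin{thm}[Main Theorem]\label{main}
Let $X$ be an ergodic $G$-system of order $<k$ which splits, and let $\rho$ be a
$\T$-valued cocycle of type $<m$ on $X$. Then there is $F\in\M(X)$ such that
$\rho_g-\Delta_gF\in\Poly_{<d}(X)$ for all $g\in G$, where $d$ depends only on $k$ and
$m$. If $k,m\le\min\cP$, one can take $d=m$.
\end{thm}

A system is \emph{Abramov of order $<l$} if it is generated by its polynomials of
degree $<l$. An ergodic system $X$ is \emph{strongly Abramov} if there are numbers
$l_m$ such that every extension $X\times_\rho U$ with $\rho$ of type $<m$ is Abramov of
order $<l_m$. From Theorem \ref{main} we deduce that split systems are strongly
Abramov, and also the criterion \cite[Theorem 1.18]{Sh}.

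\begin{thm}[Shalom's criterion]\label{criterion}
For an ergodic $G$-system $X$ of order $<k$ the following are equivalent.
\begin{enumerate}[(a)]
\item The factors $Z_{<1}(X),\dots,Z_{<k}(X)$ are strongly Abramov.
\item There is a totally disconnected factor $Y$ of $X$ such that, for all $l\le k$ and
all $m$, each $\T$-valued cocycle of type $<m$ on $Z_{<l}(X)$ is cohomologous to a
cocycle of type $<m$ on $Z_{<l}(Y)$.
\end{enumerate}
In that case one can take $l_m=O_{k,m}(1)$, and $l_m=\max(k,m+1)$ if
$k,m\le\min\cP$.\footnote{The value $m+1$ given in \cite{Sh} presupposes $k\le m+1$,
since a factor of an Abramov system of order $<m+1$ has order $<m+1$.}
\end{thm}

\subsection{Overview of the proof}
As in \cite{HK,Z,BTZ,Sh}, we differentiate along the top group of the tower, remove a
torus or an open subgroup, and then remove a finite group. What we change is the object
which is carried down the tower. In \cite{BTZ,Sh} it is $\rho$ itself. At each level a
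polynomial has to be integrated and subtracted from $\rho$. This destroys the cocycle
identity, and the type has to be established again on the factor. The sharp degree
then needs a second proof, with quasi-cocycles and exact versions of the lemmas.

We work with the coordinate function $\phi(x,u)=u$ on $X\times_\rho\T$. The function
$d^{[m+1]}\phi$ is measurable with respect to $X^{[m+1]}$. We subtract functions on $X$
from $\phi$ so that $d^{[n]}\phi$, for a bounded $n$, becomes measurable with respect
to smaller and smaller factors. When the factor is a point, $\phi$ is a polynomial.
There are no quasi-cocycles, no polynomial integration lemmas and no separate argument
in high characteristic. Tori and open subgroups are removed by one argument, without
measurable selection or the theory of finite dimensional groups.

Section \ref{sec:red} reduces Theorem \ref{main} to two propositions, which are proved
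in Sections \ref{sec:open} and \ref{sec:finite}. Four elementary facts about
polynomials are proved in Appendix \ref{app}. Section \ref{sec:crit} deduces Theorem
\ref{criterion}.

Several ideas are borrowed. The function $d^{[n]}\phi$ is a measurable version of a
nilspace cocycle in the sense of Antol\'in Camarena and Szegedy \cite{ACS}, and our
formal derivatives correspond to the lifts of translations in \cite{HK,ACS}. Section
\ref{sec:open} combines linearization near the identity, which goes back to
Furstenberg and Weiss \cite{FW}, the argument of \cite[Lemma C.9]{HK}, and Shalom's use
of the torsion of $G$ against connected groups. The sum along coordinate paths in
Section \ref{sec:finite} and its Taylor expansion come from
\cite[Proposition 7.1]{BTZ}, and the identity used there in Step 2 is the line cocycle
identity of \cite[Section 8]{BTZ}.

\section{Standard reductions}\label{sec:red}

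\subsection{Relative degree}
A \emph{face} of $\{0,1\}^n$ of codimension $w$ is obtained by fixing $w$ coordinates.
When $w>n$ we take this phrase to mean a vertex. A \emph{facet} is a face of
codimension $1$. For a transformation $S$ of $X$, let $S^\alpha$ apply $S$ to the
coordinates $x_\omega$ with $\omega\in\alpha$, and put
$\Delta_S^\alpha=\Delta_{S^\alpha}$. Then
\begin{equation}\label{faces}
\Delta_S^\beta\,d^\alpha F=d^{\alpha\cap\beta}\Delta_SF .
\end{equation}

\begin{lem}[Cubes]\label{cubes} The following hold without assuming ergodicity.
\begin{enumerate}[(i)]
\item A factor map $W\to X$ induces factor maps $W^{[n]}\to X^{[n]}$. Restriction to a
face of dimension $j$ is a factor map $X^{[n]}\to X^{[j]}$.
\item For a facet $\beta$, the maps $T_g^\beta$ preserve $\mu^{[n]}$. A function
invariant under all of them depends only on the coordinates outside $\beta$.
\item $P\in\Poly_{<n}(X)$ if and only if $d^{[n]}P=0$.
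\end{enumerate}
\end{lem}
\begin{proof}
By the mean ergodic theorem, the conditional expectation on the invariant
$\sigma$-algebra $\mathcal I$ commutes with pullback. With induction and symmetry this
gives (i). For (ii), write a point as $(x',x'')$, with $x''$ on $\beta$. Invariance of
the measure is clear from its definition. The ergodic averages of $A(x')B(x'')$ under
$T^\beta_g$ converge to $A(x')E(B|\mathcal I)(x')$, and such products span $L^2$.
Part (iii) follows by induction, since $d^{[n]}P=0$ exactly when $d^{[n-1]}P$ is
invariant.
\end{proof}

\begin{defn}[Relative degree]
Let $X$ be ergodic and let $W$ be any extension of $X$, ergodic or not. A function
$\phi\in\M(W)$ has \emph{degree $<n$ over $X$} if $d^{[n]}\phi$ is measurable with
respect to $X^{[n]}$. It is a \emph{primitive over $X$} if $\Delta_g\phi\in\M(X)$ for
all $g$. Let $\nu(X,n)$ be the least $N\ge n$ such that
\[
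\phi\in\M(X)+\Poly_{<N}(W)
\]
for every $W$ and every $\phi$ of degree $<n$ over $X$, or $\infty$ if there is no such
$N$. Define $\nu_0(X,n)\le\nu(X,n)$ in the same way, using only primitives.
\end{defn}

Degree $<n$ over $X$ implies degree $<n+1$ over $X$. If $X$ is a point then
$\nu(X,n)=n$: for $n\ge1$, applying $\Delta_g^\beta$ to the constant $d^{[n]}\phi$,
with $\beta$ a facet, shows that $\Delta_g\phi\in\Poly_{<n-1}(W)$.

The link with type is as follows. Suppose that $\sigma$ is a cocycle on $Y$ with
$d^{[m]}\sigma_g=\Delta_gA$, and let $u$ be the $U$-coordinate on $Y\times_\sigma U$.
Then $d^{[m]}u-A$ is invariant, and therefore
\begin{equation}\label{type}
d^{[m+1]}u=A(y')-A(y''),\qquad (y',y'')\in Y^{[m+1]}.
\end{equation}

\subsection{Descent and differentiation}
\begin{defn}[Weights]
An ergodic extension $X=Y\times_\sigma U$ has \emph{weight} $w\ge1$ if $\sigma$ has
type $<w$ and $Z_{<w}(X)\subseteq Y$. A \emph{totally disconnected tower} of height $h$
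is a system obtained from a point by $h$ such extensions with totally disconnected
groups.
\end{defn}

In this subsection $X=Y\times_\sigma U$ has weight $w$. For a closed subgroup $U'$,
the quotient $X/U'=Y\times_\sigma(U/U')$ again has weight $w$ over $Y$.

\begin{lem}[Descent]\label{descent}
Let $\alpha$ range over the faces of $\{0,1\}^n$ of codimension $w$.
\begin{enumerate}[(i)]
\item For $t\in U$ the maps $t^\alpha$ preserve $\mu^{[n]}$, and
$\Delta_t\Poly_{<n}(X)\subseteq\Poly_{<n-w}(X)$.
\item If $c\in\M(X^{[n]})$ is invariant under all $t^\alpha$ with $t$ in a closed
subgroup $U'$, then $c$ is measurable with respect to $(X/U')^{[n]}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For bounded $f$ we have $E(f\circ t-f|Y)=0$. By Proposition \ref{basic}(ii),
applying $t$ at one vertex is therefore an automorphism of $X^{[w]}$. Lemma
\ref{cubes}(i) and symmetry give the first claim for all $n$. For the second, apply
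$\Delta_t^\alpha$ to $d^{[n]}P=0$.

(ii) Let $\Lambda(U)$ be the compact group of maps $\{0,1\}^n\to U$ whose alternating
sum vanishes on every face of dimension $w+1$. These are the maps
$\omega\mapsto\sum_{|I|\le w}t_I\prod_{i\in I}\omega_i$, so $\Lambda(U)$ is generated
by the maps $t1_\alpha$. After changing $c$ on a null set, we may thus assume that it
is everywhere $\Lambda(U')$-invariant. Write points of $X^{[n]}$ as $(y,u)$. By
\eqref{type}, on a set of full measure the coset $u+\Lambda(U)$ is determined by $y$.
Two points of this set with the same image in $(X/U')^{[n]}$ differ by an element of
$\Lambda(U)$ with values in $U'$, that is, by an element of $\Lambda(U')$. So $c$ is a
function of that image.
\end{proof}

An element $t\in U$ need not act on $W$, so $\Delta_t\phi$ is undefined. But
$t^\alpha$ does act on $d^{[n]}\phi$, and \eqref{faces} suggests a substitute.

\begin{defn}[Formal derivatives]
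Let $\phi$ have degree $<n$ over $X$. A \emph{formal derivative of $\phi$ along
$t\in U$, in dimension $n$}, is a function $F_t\in\M(X)$ such that
\[
\Delta_t^\alpha\,d^{[n]}\phi=d^\alpha F_t\quad\text{on }X^{[n]}
\]
for one face $\alpha$ of codimension $w$, and hence by symmetry for all of them.
\end{defn}

The first three of the following rules are immediate.
\begin{enumerate}[(D1)]
\item If $F_t$ exists, the formal derivatives along $t$ form the coset
$F_t+\Poly_{<n-w}(X)$. If $n\ge w$, they remain formal derivatives in all higher
dimensions.
\item $F_s\circ t+F_t$ is a formal derivative along $s+t$.
\item For $F\in\M(X)$, the function $F_t-\Delta_tF$ is a formal derivative of $\phi-F$.
\item $\Delta_sF_t-\Delta_tF_s\in\Poly_{<n-2w}(X)$. If $f\in\M(X)$ and
$\Delta_g\phi-f\in\Poly_{<n-1}(W)$, then
$\Delta_gF_t-\Delta_tf\in\Poly_{<n-w-1}(X)$.
\end{enumerate}
To see (D4), let $\alpha$ and $\beta$ be the faces on which the first $w$ and the last
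$w$ coordinates vanish. Since $t^\alpha$ and $s^\beta$ commute, \eqref{faces} gives
$d^{\alpha\cap\beta}(\Delta_sF_t-\Delta_tF_s)=0$, and Lemma \ref{cubes}(iii) applies.
For the second claim take $\beta=\{\omega_n=0\}$, and use
$\Delta_g^\beta d^{[n]}\phi=d^\beta f$.

\begin{lem}[Straightening; cf.\ {\cite[Lemma C.8]{HK}}]\label{straight}
Let $(F_t)_{t\in U'}$ be a continuous family of formal derivatives of $\phi$ in
dimension $n$, where $U'$ is a closed subgroup, and suppose that
$F_{s+t}=F_s\circ t+F_t$. Then $F_t=\Delta_tF$ for some $F\in\M(X)$, and $\phi-F$ has
degree $<n$ over $X/U'$.
\end{lem}
\begin{proof}
A Borel section identifies $X$ with $(X/U')\times U'$, with $U'$ acting by translation.
Take $F_t(x)$ jointly measurable. By Fubini's theorem, for almost every $v_0\in U'$ the
function $F(z,v)=F_{v-v_0}(z,v_0)$ satisfies $\Delta_tF=F_t$ for almost all $t$, and so
for all $t$ by continuity. Now use (D3) and Lemma \ref{descent}(ii).
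\end{proof}

\begin{lem}[Differentiation]\label{diff}
Let $\phi\in\M(W)$ have degree $<n$ over $X$.
\begin{enumerate}[(i)]
\item If $n\ge1$, each $\Delta_g\phi$ has degree $<n-1$ over $X$.
\item If $n>w$, then $\phi$ has formal derivatives along all $t\in U$ in every
dimension $n'\ge\nu(X,n-w)+w$. If $\phi$ is a primitive, $\nu$ may be replaced by
$\nu_0$.
\item If $n\le w$, then $\nu(X,n)\le\nu(Y,n)$ and $\nu_0(X,n)\le\nu_0(Y,n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Regard $c=d^{[n]}\phi$ as a function on $X^{[n]}$. For a facet $\beta$, the function
$\Delta_g^\beta c=d^\beta\Delta_g\phi$ is invariant under the action of $G$ on the
opposite facet. By Lemma \ref{cubes}(ii) it depends only on $x|_\beta$. This proves (i).

Let $\alpha$ be the face on which $\omega_i=0$ for all $i\le\min(w,n)$. For each such
$i$ the facet $\beta=\{\omega_i=1\}$ misses $\alpha$, so
$\Delta_g^\beta\Delta_t^\alpha c=\Delta_t^\alpha\Delta_g^\beta c=0$. Using Lemma
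\ref{cubes}(ii) in these directions, one after another, we find that
\begin{equation}\label{local}
\Delta_t^\alpha c\ \text{ depends only on }x|_\alpha .
\end{equation}

For (ii), let $\pi:W^{[w]}\to X^{[w]}$ be the factor map, and let $\tau$ be the
automorphism of $X^{[w]}$ which applies $t$ at the vertex $0$. Let $W'$ be the
relatively independent joining of two copies of $W^{[w]}$ over the factor maps
$\tau\pi$ and $\pi$. Its points $(z,z')$ satisfy $\pi z'=\tau\pi z$, and it extends $X$
through $(z,z')\mapsto(\pi z)_0$. Put
\[
\psi(z,z')=d^{[w]}\phi(z')-d^{[w]}\phi(z).
\]
For $n'\ge n$ both projections $(W')^{[n'-w]}\to W^{[n']}$ are factor maps. If
$x\in X^{[n']}$ lies under the first, then $t^\alpha x$ lies under the second, where
$\alpha=\{\omega_1=\dots=\omega_w=0\}\subseteq\{0,1\}^{n'}$. Hence
\begin{equation}\label{psi}
d^{[n'-w]}\psi=(\Delta_t^\alpha\,d^{[n']}\phi)(x).
\end{equation}
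Taking $n'=n$ and using \eqref{local}, we see that $\psi$ has degree $<n-w$ over $X$.
So there is $F_t\in\M(X)$ such that $\psi-F_t$ is a polynomial of degree
$<\nu(X,n-w)$. By \eqref{psi}, $F_t$ is the required formal derivative. If $\phi$ is a
primitive then so is $\psi$, because $\Delta_g\psi=(\Delta_t\Delta_g\phi)((\pi z)_0)$.

In (iii) the face $\alpha$ is a vertex, and \eqref{local} says that $F_t$ exists. It is
unique and continuous in $t$, so by (D2) Lemma \ref{straight} applies with $U'=U$.
If $\phi$ is a primitive, (D4) gives $\Delta_t\Delta_g(\phi-F)=0$, so $\phi-F$ is a
primitive over $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{main} assuming two propositions}
In both propositions $X=Y\times_\sigma U$ has weight $w<n$, the function
$\phi\in\M(W)$ has degree $<n$ over $X$, and $\phi$ has formal derivatives in dimension
$n$ along all $t\in U$.

\begin{prop}[Removing an open subgroup or a torus]\label{open}\
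\begin{enumerate}[(i)]
\item If $U$ is totally disconnected, there are $F\in\M(X)$ and an open subgroup $U'$
such that $\phi-F$ has degree $<n$ over $X/U'$.
\item If $U$ is a torus and $\phi$ is a primitive over $X$, there is $F\in\M(X)$ such
that $\phi-F$ is a primitive of degree $<n$ over $Y$.
\end{enumerate}
\end{prop}

\begin{prop}[Removing a finite group]\label{finite}
Let $U$ be finite, and let $Y$ be a totally disconnected tower with
$\nu(Y,w+1)=K+1<\infty$. Put $b=\max(n-1,K+1)$. Suppose that
$\Delta_g\phi\in\M(X)+\Poly_{<n-1}(W)$ for all $g$. Then there is $F\in\M(X)$ such that
$\phi-F$ has degree $<n^*$ over $Y$, where $n^*=O_b(1)$. If $K=w$ and $b\le\min\cP$, one
can take $n^*=n$.
\end{prop}

\begin{thm}[The totally disconnected case]\label{td}
If $X$ is a totally disconnected tower of height $h$ with weights $<k$, then
$\nu(X,n)=O_{h,k,n}(1)$. If $k,n-1\le\min\cP$, then $\nu(X,n)=n$.
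\end{thm}
\begin{proof}
We induct on $h$, starting from a point. Let $X=Y\times_\sigma U$ be the top extension
and $w$ its weight. For $n\le w$ use Lemma \ref{diff}(iii). For $n>w$ we induct on
$n$. Put
\[
n'=\max\bigl(\nu(X,n-w)+w,\ \nu(X,n-1)+1\bigr).
\]
By Lemma \ref{diff}, a function of degree $<n$ over $X$ satisfies the hypotheses on
$\phi$ in Propositions \ref{open}(i) and \ref{finite}, with $n'$ in place of $n$.

First run the induction on $n$ for finite $U$. Proposition \ref{finite} gives
$\nu(X,n)\le\nu(Y,(n')^*)$, and so a bound independent of $U$. Then run it for general
$U$. Proposition \ref{open}(i) gives $\nu(X,n)\le\sup_{U'}\nu(X/U',n')$, with $U'$
open, and this is bounded by the finite case.

If $k,n-1\le\min\cP$, the induction hypotheses give $n'=n$ and $K=w$. Then
$b\le\min\cP$, and both bounds equal $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0\le j<k$ let $X_j$ be generated by the coordinates in $D_1,\dots,D_{k-1}$ and
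$C_1,\dots,C_j$. Since $X$ splits, these are factors, and $X_{k-1}=X$.

The coordinates are independent. So by Proposition \ref{basic}(iii), $Z_{<j+1}(X_0)$
is generated by the coordinates in $D_1,\dots,D_j$. By Proposition \ref{tower} it is an
extension of $Z_{<j}(X_0)$ of weight $j$. The group of an ergodic abelian extension is
the group of all automorphisms $S$ which fix the base, because $u\circ S-u$ is
invariant for such $S$. Hence the group of this extension is $D_j$, and Theorem
\ref{td} applies to $X_0$.

For $j\ge1$ we have $Z_{<j}(X_j)\subseteq Z_{<j}(X)\subseteq X_{j-1}$, so $X_j$ is an
extension of $X_{j-1}$ by $C_j$ of weight $j$. Lemma \ref{diff} and Proposition
\ref{open}(ii) give
\[
\nu_0(X_j,n)\le
\begin{cases}
\nu_0(X_{j-1},n)&\text{if }n\le j,\\
\nu_0\bigl(X_{j-1},\,\nu_0(X_j,n-j)+j\bigr)&\text{if }n>j.
\end{cases}
\]
By induction on $j$ and $n$, the number $N=\nu_0(X,m+1)$ is $O_{k,m}(1)$, and it equals
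$m+1$ if $k,m\le\min\cP$.

By \eqref{type}, the coordinate $u$ on $X\times_\rho\T$ is a primitive of degree $<m+1$
over $X$. So $u-F$ is a polynomial of degree $<N$ for some $F\in\M(X)$. Its derivatives
$\rho_g-\Delta_gF$ have degree $<N-1$.
\end{proof}

\section{Reduction to a finite $U$}\label{sec:open}
\begin{proof}[Proof of Proposition \ref{open}]
Let $\mathcal H$ be the set of pairs $(t,F)$ in which $F$ is a formal derivative along
$t$. By (D2) it is a closed subgroup of the Polish group $U\ltimes\M(X)$, with product
$(s,F)(t,F')=(s+t,F\circ t+F')$. The constants form a central subgroup $\T$. The
homomorphism $\mathcal H/\T\to U$ is onto, and hence open by the open mapping theorem
for Polish groups. Its kernel $\Poly_{<n-w}(X)/\T$ is discrete by Lemma \ref{sep}. It
is therefore a local isomorphism and a covering map.

We first find a closed subgroup $\mathcal K\le\mathcal H$ which maps onto an open
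subgroup $U_1$ of $U$ with kernel $\T$. In case (i), a small enough open subgroup $U_1$
lifts isomorphically to $\mathcal H/\T$, and we take the preimage of this lift.

In case (ii) write $\rho_g=\Delta_g\phi$, and let $\mathcal K$ be the closed subgroup
on which all the functions
\[
A_g(t,F)=\Delta_gF-\Delta_t\rho_g\qquad(g\in G)
\]
vanish. By ergodicity the kernel of $\mathcal K\to U$ is $\T$. To see that this map is
onto, join $0$ to a given $t$ by a path in the torus, and lift the path to
$\mathcal H/\T$, starting at the identity. By (D4), $A_g$ is a continuous map from
$\mathcal H/\T$ to $\Poly_{<n}(X)$. By Lemma \ref{sep}, its values along the path are
constant functions. If $g$ has order $q$, then $\sum_{j<q}A_g\circ T_{jg}=0$ by
telescoping, so these constants lie in $q^{-1}\Z/\Z$. By continuity they vanish. Thus
we can take $U_1=U$.

In both cases $\mathcal K$ is a central extension of $U_1$ by $\T$, and so it is
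compact. The commutator defines a continuous homomorphism from $U_1$ to its discrete
dual group. Its kernel $U'$ is open, and $U'=U$ in case (ii). The preimage of $U'$ in
$\mathcal K$ is compact and abelian, so the identity character of $\T$ extends to it.
The kernel of the extended character maps isomorphically onto $U'$. It therefore has the
form $\{(t,F_t):t\in U'\}$, with $(F_t)$ as in Lemma \ref{straight}, and that lemma
provides $F$. In case (ii) we also have
$\Delta_t(\rho_g-\Delta_gF)=-A_g(t,F_t)=0$, so $\phi-F$ is a primitive over $Y$.
\end{proof}

\section{The finite group case}\label{sec:finite}
\begin{proof}[Proof of Proposition \ref{finite}]
Write $U=\bigoplus_{i=1}^r\langle t_i\rangle$, where the order $q_i>1$ of $t_i$ is a
power of a prime $p_i$. Our bounds must not depend on $r$ or on the primes. Call $i$
\emph{large} if $p_i\ge b$, and \emph{small} otherwise. Put $\Delta_i=\Delta_{t_i}$ and
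$N_if=\sum_{s<q_i}f\circ(st_i)$, and let $F_i$ be a formal derivative along $t_i$.

\smallskip\noindent\textbf{Step 1: coordinates.}
Let $\chi_i$ be the character of $U$ with $\chi_i(t_i)=1/q_i$ and $\chi_i(t_j)=0$ for
$j\ne i$. By \eqref{type}, $\chi_i(u)$ has degree $<w+1$ over $Y$. Subtracting a
function on $Y$, we get $P_i\in\Poly_{<K+1}(X)$ with $\Delta_jP_i=\chi_i(t_j)$ for all
$j$. Replace $P_i$ by its $p_i$-part from Lemma \ref{primary}. The equations persist, by
Lemma \ref{primary}(ii) when $p_j=p_i$ and by Lemma \ref{torsion}(iii) otherwise.

Since $P_i\ne0$, Lemma \ref{primary}(i) shows that $p_i\in\cP$. It also gives
$p_i^bP_i=0$, so $q_i\le p_i^b$. For large $i$ it gives $p_iP_i=0$, so $q_i=p_i$. Let
\[
u_i=\lfloor q_i\{P_i\}\rfloor\in\{0,\dots,q_i-1\},
\]
where $\{\cdot\}$ is the fractional part. Then $t_i$ increases $u_i$ by $1$ modulo
$q_i$, and it fixes $u_j$ for $j\ne i$.

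\smallskip\noindent\textbf{Step 2: the sums $R_i=N_iF_i$.}
By (D2), $R_i$ is a formal derivative along $0$, so $R_i\in\Poly_{<n-w}(X)$. We claim
that if $i$ is large and $p=p_i$, then $R_i$ is $G_p$-invariant.

Let $g\in G_p$, and let $N_g$ denote the sum of the translates by $0,g,\dots,(p-1)g$.
Write $\Delta_g\phi=f+Q$ with $f\in\M(X)$ and $Q\in\Poly_{<n-1}(W)$. Since
$N_g\Delta_g\phi=0$, we have $N_gf=-N_gQ$. As $p\ge n-1$, Lemma \ref{torsion}(ii) gives
$N_g\Delta_{g'}Q=p\Delta_{g'}Q=0$ for all $g'\in G_p$. So $N_gf$ is a $G_p$-invariant
polynomial on $X$, and $\Delta_iN_gf=0$ by Lemma \ref{primary}. By (D4), the function
$A=\Delta_gF_i-\Delta_if$ is a polynomial of degree $<n-2$. Using Lemma
\ref{torsion}(ii) again, we obtain the claim:
\[
\Delta_gR_i=N_iA=pA=N_gA=-\Delta_iN_gf=0 .
\]

For every $i$, Lemma \ref{primary} writes $R_i$ as its $p_i$-part plus $q_iQ_i$, where
$Q_i\in\Poly_{<n-w}(X)$ is fixed by $t_i$. Replace $F_i$ by $F_i-Q_i$. Now
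\begin{equation}\label{norms}
p_i^bR_i=0\ \text{ for all }i,\qquad R_i=0\ \text{ for large }i .
\end{equation}

\smallskip\noindent\textbf{Step 3: the function $F$.}
Define operators on $\M(X)$ by
\[
E_if(x)=f(x-u_i(x)t_i),\qquad H_if(x)=\sum_{s=1}^{u_i(x)}f(x-st_i),
\]
and let $\delta_i$ be the indicator function of $\{u_i=q_i-1\}$. Operators with
different indices commute, and
\[
\Delta_iE_i=0,\qquad H_i\Delta_i=1-E_i,\qquad \Delta_iH_i=1-\delta_iN_i .
\]
Put $E_{>i}=E_{i+1}\cdots E_r$ and $\Omega_{ij}=\Delta_jF_i-\Delta_iF_j$. By (D4),
$\Omega_{ij}\in\Poly_{<n-2w}(X)$. Set
\[
F=\sum_{i=1}^rE_{>i}H_iF_i .
\]
In $\Delta_jF$ the terms with $i<j$ vanish, and the term $i=j$ is
$E_{>j}(F_j-\delta_jR_j)$. A term with $i>j$ is
$E_{>i}(1-E_i)F_j+E_{>i}H_i\Omega_{ij}$. Since $\sum_{i>j}E_{>i}(1-E_i)=1-E_{>j}$, we get
\begin{equation}\label{key}
\Delta_jF-F_j=-\delta_jE_{>j}R_j+\sum_{i>j}E_{>i}H_i\Omega_{ij}.
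\end{equation}

\smallskip\noindent\textbf{Step 4: the degree of \eqref{key}.}
Let $L_i=p_i$ for large $i$, and $L_i=q_i^{b+1}=O_b(1)$ for small $i$. Then
\begin{equation}\label{killed}
L_i\ \text{ annihilates }P_i,\ R_i,\ \Omega_{ij}\text{ and }\Delta_i\Poly_{<b}(X).
\end{equation}
This follows from Step 1, \eqref{norms} and Lemma \ref{torsion}; for $\Omega_{ij}$ use
the identity $N_i\Omega_{ij}=\Delta_jR_i$.

On polynomials $\Delta_i$ is nilpotent, so the binomial series for
$(1+\Delta_i)^{-u_i}$ gives
\[
E_i=\sum_{a\ge0}\binom{-u_i}{a}\Delta_i^a,\qquad
H_i=-\sum_{a\ge1}\binom{-u_i}{a}\Delta_i^{a-1}.
\]
Hence the right side of \eqref{key} is a sum of terms of the two forms
\begin{align*}
&-\delta_j\prod_{l>j}\binom{-u_l}{a_l}\cdot Q,
 &&Q=\prod_{l>j}\Delta_l^{a_l}R_j,\\
&-\prod_{l\ge i}\binom{-u_l}{a_l}\cdot Q,
 &&Q=\Delta_i^{a_i-1}\prod_{l>i}\Delta_l^{a_l}\Omega_{ij}\quad(a_i\ge1).
\end{align*}
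The first form occurs only for small $j$. Put $|a|=\sum_la_l$. In both cases $Q$ has
degree $<n-w-w|a|$, by Lemma \ref{descent}(i). In particular only terms with
$|a|<n-1\le b$ are nonzero. By \eqref{killed}, $L_lQ=0$ whenever $a_l\ge1$, and
$L_jQ=0$ in the first form.

Since $u_l$ is a function of $P_l$, we can multiply $Q$ by the factors one at a time,
using Lemma \ref{product}. A factor with a large index $l$ raises the degree by at most
$a_lK$. A factor with a small index raises it by $O_b(1)$. There are at most $b$
factors different from $1$. Therefore $\Delta_jF-F_j\in\Poly_{<n^*-w}(X)$ for all $j$,
where $n\le n^*=O_b(1)$. If $b\le\min\cP$ then all indices are large, and if moreover
$K=w$ then each term has degree $<n-w-w|a|+K|a|=n-w$. In that case we take $n^*=n$.

By (D1)--(D3), the zero function is a formal derivative of $\phi-F$ in dimension $n^*$
along every $t\in U$. Lemma \ref{descent}(ii) completes the proof.
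\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
Step 2 uses that $\phi$ is defined on a $G$-system, and some input of this kind is
necessary. The intermediate statement \cite[Theorem 2.3]{Sh}, which allows arbitrary
families $(f_g)$ of finite type in place of cocycles, cannot hold with a bound
independent of the primes. To see this, let $G=X=\F_p^2$, and let
$\Phi(x)=x_1\lfloor x_2/p\rfloor/p\in\T$ on $\Z^2$. Checking on generators, each
$\Delta_v\Phi$ is an affine function plus a $p\Z^2$-periodic function $f_v$, with
$f_{(1,0)}=-(x_2\bmod p)/p^2$. Represent $G$ by $\{0,\dots,p-1\}^2$. Then $(f_g)$ has
type $<2$, because $d^{[2]}f_g$ is the $g$-derivative of
$(x,v,v')\mapsto\Delta_v\Delta_{v'}\Phi(x)$. For $g=(1,0)$ we have $N_gf_g=-x_2/p$.
If $f_g=Q+\Delta_gF$ with $Q$ of degree $<p-1$, then $N_gf_g=pQ$ would be constant, by
Lemma \ref{torsion}(ii).
\end{rem}

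\section{Proof of Theorem \ref{criterion}}\label{sec:crit}
Suppose that $X$ splits or satisfies (b). Let $\rho$ be a $U$-valued cocycle of type
$<m$ on $Z_{<l}(X)$. For every character $\chi$ of $U$, Theorem \ref{main} gives a
function $F_\chi$ on $Z_{<l}(X)$ such that $\chi(u)-F_\chi$ is a polynomial of degree
$O_{k,m}(1)$. Its degree is $<m+1$ if $k,m\le\min\cP$. These polynomials and $Z_{<l}(X)$
generate $Z_{<l}(X)\times_\rho U$. Applying this to $\sigma_1,\dots,\sigma_{l-1}$ and
then to $\rho$ gives (a), with the stated values of $l_m$.

For the converse we use two further facts about an ergodic system $Z$
\cite[Corollaries 7.8 and 7.9]{HK}; see \cite[Appendix A]{JST2} for general groups.
First, if $Z$ has order $<m+1$, a cocycle on a factor of $Z$ which has type $<m$ on $Z$
has type $<m$ on that factor. Second, a cocycle of type $<m$ on $Z$ is cohomologous to
a cocycle of type $<m$ on $Z_{<m+1}(Z)$.

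Assume (a). Put $G_{>r}=\bigoplus_{p>r}G_p$. For ergodic $Z$, let $D(Z)$ be the factor
generated by the functions which are $G_{>r}$-invariant for some $r$. By the mean
ergodic and martingale theorems, $D(Z')=Z'\cap D(Z)$ for each factor $Z'$. By Lemma
\ref{torsion}, $\Delta_SP$ is $D(Z)$-measurable whenever $P$ is a polynomial and $S$ is
an automorphism of finite order. We take $Y=D(X)$.

\smallskip\noindent\textbf{The factor $Y$ is totally disconnected.}
Let $P\in\Poly_{<d}(Y)$. For large $r$ the function $e(P)$ is close to a
$G_{>r}$-invariant function, so $P$ is $G_{>r}$-invariant by Lemma \ref{sep}(ii). Then
$(r!)^dP$ is constant, by Lemma \ref{torsion}(i). Suppose inductively that $Z_{<j}(Y)$
is totally disconnected, and let $\chi$ be a character of the next group in the tower
of $Y$. By Theorem \ref{main}, some function $\chi(u)-F$ with $F\in\M(Z_{<j}(Y))$ is a
polynomial. A nonzero multiple of it is constant, so $\chi$ has finite order. Hence that
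group is totally disconnected too.

\smallskip\noindent\textbf{Cocycles come from $Y$.}
Let $\rho$ have type $<m$ on $Z=Z_{<l}(X)$. By the second fact we may assume $l\le m+1$.
By the first, it is then enough to make $\rho$ measurable with respect to
$Z_{<l}(Y)=D(Z)$. After changing $\rho$ by a coboundary, it takes values in a closed
subgroup $V\le\T$ for which $W=Z\times_\rho V$ is ergodic \cite[Corollary 3.8]{Zim}.
By (a), there is a polynomial $P$ on $Z\times_\rho\T$ such that $e(P)$ is not orthogonal
to $e(u)$. Restricting to a suitable coset of $V$, we get a polynomial $P$ on $W$ for
which
\[
f(x,u)=\int_Ve\bigl(P(x,u+t)-t\bigr)\,dt=e(P)\int_Ve(\Delta_tP-t)\,dt
\]
is not identically zero. Each $\Delta_tP$ is $D(W)$-measurable: either $V$ is finite,
or $V=\T$ and $\Delta_tP$ is constant by Lemma \ref{sep}(i). Thus every translate
$f\circ T_g$ is both $e(u)$ times a function on $Z$ and $e(P)$ times a function on
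$D(W)$. Enumerate $G$, and at each point take the argument of the first translate which
does not vanish there. By ergodicity this defines a function almost everywhere, and it
has the form $u-F=P+\theta$ with $F\in\M(Z)$ and $\theta\in\M(D(W))$. So
$\rho_g-\Delta_gF=\Delta_gP+\Delta_g\theta$ is measurable with respect to
$Z\cap D(W)=D(Z)$. \qed

\appendix
\section{Some results about phase polynomials}\label{app}
Versions of these facts appear in \cite[Appendices C and D]{BTZ} and
\cite[Appendices B and C]{Sh}. Throughout, $d\ge1$. On an ergodic system every
automorphism $S$ satisfies $\Delta_S\Poly_{<d}\subseteq\Poly_{<d-1}$, since the
$(d-1)$-fold derivatives of an element of $\Poly_{<d}$ are constant.

\begin{lem}[Separation]\label{sep}
Let $X$ be ergodic and let $P\in\Poly_{<d}(X)$.
\begin{enumerate}[(i)]
\item If $\|e(P)-1\|_2<2^{-d}$, then $P$ is constant. Thus $\Poly_{<d}(X)/\T$ is
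discrete.
\item If $\|e(\Delta_SP)-1\|_2<2^{-d}$ for all $S$ in a group of automorphisms, then
this group fixes $P$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is clear for $d=1$. For $d>1$ we have $\|e(\Delta_gP)-1\|_2<2^{1-d}$, so by
induction all $\Delta_gP$ are constant. These constants form a subgroup of $\T$ on
which $|e(\cdot)-1|<1$. So they vanish, and $P$ is constant. In (ii) the $\Delta_SP$ are
constant by (i), and they vanish for the same reason.
\end{proof}

\begin{lem}[Torsion]\label{torsion}
Let $S$ be an automorphism of any system $X$, and let $P\in\M(X)$ satisfy
$P\circ S^q=P$ and $\Delta_S^dP=0$. Put $NP=\sum_{j<q}P\circ S^j$.
\begin{enumerate}[(i)]
\item $q^d\Delta_SP=0$ and $q^d(NP-qP)=0$.
\item Let $q=p$ be prime. If $p\ge d$, then $p\Delta_SP=0$. If $p>d$, then $NP=pP$.
\item If $LP=0$ for an integer $L$ prime to $q$, then $\Delta_SP=0$.
\end{enumerate}
\end{lem}
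\begin{proof}
Write $\Delta=\Delta_S$. Then $N=\sum_{a<q}\binom q{a+1}\Delta^a$ and $N\Delta P=0$.
So $q\Delta P\in\Z[\Delta]\Delta^2P$. Iterating this gives $q^d\Delta P=0$, and (i) and
(iii) follow. For $q=p$ we have $N=pB+\Delta^{p-1}$ with $B\in1+\Delta\Z[\Delta]$. The
operator $B$ is invertible on $\Z[\Delta]P$, where $\Delta$ is nilpotent. This gives
(ii).
\end{proof}

\begin{lem}[The $p$-part of a polynomial]\label{primary}
Let $X$ be a totally disconnected tower and let $p$ be a prime. Every
$P\in\Poly_{<d}(X)$ has a ``$p$-part'' $P'\in\Poly_{<d}(X)$ with the following
properties.
\begin{enumerate}[(i)]
\item $p^dP'=0$. If $p\ge d$, then $pP'=0$. If $P$ is $G_p$-invariant, then $P'=0$.
\item For each power $q$ of $p$ we have $P-P'=qQ$, where $Q\in\Poly_{<d}(X)$ is fixed
by all automorphisms of $p$-power order.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{sep}(ii), an open subgroup of the top group fixes $P$. If its index is
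$L$, then Lemma \ref{torsion}(i) shows that the whole top group fixes $L^dP$. Going down
the tower, we find a nonzero multiple of $P$ which is constant. Hence
$P=\gamma+P_1+P_2$, where $\gamma$ is constant, $P_1$ and $P_2$ are integer multiples of
$P-\gamma$, the order of $P_1$ is a power of $p$, and the order of $P_2$ is prime to $p$.

By Lemma \ref{torsion}, $P_1$ is $G_\ell$-invariant for all primes $\ell\ne p$, and
$p^dP_1$ is also $G_p$-invariant. So $p^dP_1$ is constant. In the same way $pP_1$ is
constant if $p\ge d$, and $P_1$ is constant if $P$ is $G_p$-invariant. Let $P'$ be $P_1$
minus a value which it takes with positive probability. Then (i) holds. For (ii) take
$Q$ to be a suitable constant plus a suitable multiple of $P_2$, and use Lemma
\ref{torsion}(iii).
\end{proof}

\begin{lem}[Products]\label{product}
Let $L=p^s$, and let $P\in\Poly_{<K+1}(X)$ and $Q\in\Poly_{<d}(X)$ satisfy $LP=LQ=0$.
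Write $P=\bar P/L$ with $\bar P:X\to\Z/L\Z$. For every map
$\theta:\Z/L\Z\to\Z/L\Z$, the function $\theta(\bar P)Q$ has degree $<d+jK$ with $j=sL$.
If $L=p$ and $\theta(z)=\binom{-z}a$ with $a<p$, one can take $j=a$.
\end{lem}
\begin{proof}
On functions $\Z/L\Z\to\Z/L\Z$, the $L$-th power of the difference operator vanishes
modulo $p$, so its $sL$-th power vanishes. By Newton's interpolation formula, $\theta$
is the reduction of an integer-valued polynomial $\tilde\theta\in\mathbb Q[z]$ of degree
at most $j$. In the second case this is clear directly.

Let $n=d+jK$, and fix $g_1,\dots,g_n\in G$ and a generic point $x$. For
$\omega\in\{0,1\}^n$, translation by $\sum_i\omega_ig_i$ is the operator
$\prod_i(1+\omega_i\Delta_{g_i})$. So the values of $P$ and $Q$ at these translates of
$x$ are $\tilde P(\omega)/L$ and $\tilde Q(\omega)/L$, for integer polynomials
$\tilde P$ of degree $\le K$ and $\tilde Q$ of degree $<d$. The rational polynomial
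$\tilde\theta(\tilde P)\tilde Q/L$ has degree $<n$, so its alternating sum over
$\{0,1\}^n$ vanishes.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACS} O. Antol\'in Camarena and B. Szegedy, \emph{Nilspaces, nilmanifolds and
their morphisms}, arXiv:1009.3825.
\bibitem{BTZ} V. Bergelson, T. Tao and T. Ziegler, \emph{An inverse theorem for the
uniformity seminorms associated with the action of $\F_p^\infty$}, Geom. Funct. Anal.
\textbf{19} (2010), 1539--1596.
\bibitem{CGS1} P. Candela, D. Gonz\'alez-S\'anchez and B. Szegedy, \emph{On
higher-order Fourier analysis in characteristic $p$}, arXiv:2109.15281.
\bibitem{CGS2} P. Candela, D. Gonz\'alez-S\'anchez and B. Szegedy, \emph{On
measure-preserving $\F_p^\omega$-systems of order $k$}, arXiv:2308.06322.
\bibitem{FW} H. Furstenberg and B. Weiss, \emph{A mean ergodic theorem for
$\frac1N\sum_{n=1}^Nf(T^nx)g(T^{n^2}x)$}, in: Convergence in ergodic theory and
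probability, de Gruyter, 1996, 193--227.
\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and
nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.
\bibitem{JST1} A. Jamneshan, O. Shalom and T. Tao, \emph{The structure of totally
disconnected Host--Kra--Ziegler factors, and the inverse theorem for the $U^k$ Gowers
uniformity norms on finite abelian groups of bounded torsion}, arXiv:2303.04860.
\bibitem{JST2} A. Jamneshan, O. Shalom and T. Tao, \emph{Polynomial towers and inverse
Gowers theory for bounded-exponent groups}, arXiv:2601.00961.
\bibitem{Sh} O. Shalom, \emph{$\bigoplus_{p\in P}\F_p$-systems as Abramov systems},
arXiv:2006.06470.
\bibitem{Sh2} O. Shalom, \emph{Host--Kra theory for $\bigoplus_{p\in P}\F_p$-systems and
multiple recurrence}, Ergodic Theory Dynam. Systems, published online 2021;
arXiv:2101.04613.
\bibitem{Z} T. Ziegler, \emph{Universal characteristic factors and Furstenberg
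averages}, J. Amer. Math. Soc. \textbf{20} (2007), 53--97.
\bibitem{Zim} R. Zimmer, \emph{Extensions of ergodic group actions}, Illinois J. Math.
\textbf{20} (1976), 373--409.
\end{thebibliography}

\end{document}
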